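\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\co{\colon\thinspace}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\cZ{\mathcal{Z}}
\def\cM{\mathcal{M}}
\def\cA{\mathcal{A}}

\title[Deformed Floer theory without marked points]{Deformed Hamiltonian Floer theory without marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Usher's theorem that the filtered Hamiltonian Floer complex of a closed symplectic manifold and its pair-of-pants product can be deformed so as to recover big quantum homology. The construction uses only the moduli spaces of the undeformed theory. Capped Floer curves are two-cycles, these cycles add when curves break, and the deformation parameter determines a multiplicative cocycle on a simplicial vector space of cycles. The deformed structure constants are obtained by evaluating this cocycle on virtual chains.
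\end{abstract}
\maketitle

\section{Introduction}

The homology of a closed symplectic manifold $(M^{2n},\omega)$ carries a family of quantum products $\ast_\eta$, indexed by even homology classes $\eta$ and known collectively as big quantum homology. The product $\ast_0$ is identified with the pair-of-pants product on Hamiltonian Floer homology by the isomorphism of \cite{PSS}. Usher \cite{U} and, independently, Fukaya--Oh--Ohta--Ono \cite{FOOO19} extended this identification to every $\eta$, and used it to construct Calabi quasimorphisms on all closed toric manifolds, among other applications. The purpose of this paper is to give a simpler proof of the extension. With notation as in Section \ref{conv}, it reads:

\begin{theorem}[{\cite[Theorem 1.1]{U}}]\label{main}
Let $\eta\in\oplus_{i=0}^{n-1}H_{2i}(M;\Lambda^0_\omega)$. To each nondegenerate Hamiltonian $H$ one can assign an $\eta$-deformed Floer differential $\partial^{\eta,H}$ on $CF(H)$, preserving every $CF^r(H)$, so that the following hold.
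\begin{itemize}
\item[(i)] $(\partial^{\eta,H})^2=0$, and a deformed PSS map induces an isomorphism $\underline{\Phi}_{H}$ from $H_*(M;\Lambda_\omega)$ to the resulting homology $HF(H)_\eta$.
\item[(ii)] Whenever $H$, $K$ and $H\lozenge K$ are nondegenerate, there is a deformed pair-of-pants chain map $\mu\co CF(H)\otimes CF(K)\to CF(H\lozenge K)$. It sends $CF^r(H)\otimes CF^s(K)$ into $CF^{r+s}(H\lozenge K)$ for all $r,s\in\R$, and on homology
\[ \mu(\underline{\Phi}_Ha\otimes\underline{\Phi}_Kb)=\underline{\Phi}_{H\lozenge K}(a\ast_\eta b). \]
\end{itemize}
\end{theorem}

The proof is completed in Section \ref{proofsect}. The nondegeneracy hypotheses hold for generic $H$ and generic pairs $(H,K)$.

\subsection{Earlier constructions, and the idea of this one}

In \cite{U} and \cite{FOOO19}, each moduli space of Floer theory is replaced by an infinite sequence of spaces of curves with $k$ marked points, at which cycles or forms representing $\eta$ are inserted. These spaces have to be regularized compatibly with all the ways of distributing the points over a broken curve. Since the same cycle is used at every point, transversality also fails when points collide. In \cite{U} this is handled by fiber products of Kuranishi structures or, in the semipositive case, by a special perturbation scheme outlined in an appendix. The global chart construction for orbifolds in \cite{MSS} likewise uses marked points.

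For $\eta$ of codimension two no marked points are needed. One weights a curve $u$ by $\exp\int u^*\theta$, where $\theta$ is Poincar\'e dual to $\eta$ (see \cite{Ri} and \cite[Section 3]{U}). We will make this recipe work in every codimension. To see why it should, pretend that the moduli spaces $\cM$ are smooth and that no bubbling occurs. Integrating $\theta$ over the curves gives a closed form $\tau$ of even degree on each $\cM$, and on a face $\cM'\times\cM''$ we have $\tau=\tau'+\tau''$. By Stokes' theorem the numbers $\int_{\cM}e^{\tau}$ then obey the same quadratic relations as the usual counts.

In general the curves acquire nodes and $\tau$ need not be a smooth form. However, the \emph{cohomology class} of $\tau$ makes sense for any continuous family of two-cycles, and it is additive. Our main observation is that such families form a simplicial vector space, on which an additive class is automatically represented by an additive cocycle. One cocycle, chosen before any Hamiltonian, therefore deforms all the operations at once.

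The closest precedent known to us is the work of Blakey--Porcelli \cite{BP} on Liouville manifolds, where there are no sphere bubbles. They twist a Floer flow category by fiber integrals of Chern character forms and relate the result to bulk deformation. Pairing chains of all dimensions on Floer moduli spaces with a coefficient system goes back to \cite{BC}, and is developed in the aspherical and atoroidal cases in \cite{BDHO}. Fiber integrals over the universal curve are familiar in Gromov--Witten theory (see \cite{CG}), and our space of cycles is modeled on Almgren's \cite{Al}.

\subsection{Summary of the paper, with remarks on what is assumed}

Section \ref{topsect} is pure topology and produces the cocycle. Section \ref{hamsect} applies it. Already for $\eta=0$, Theorem \ref{main} requires a virtual technique, and like the earlier proofs we take the foundations of the undeformed theory as known. What we use is stated as Theorem \ref{input}. It involves neither $\eta$ nor any marked points for bulk insertions on Floer curves, and it concerns only finitely many moduli spaces at a time. It does involve moduli spaces of all dimensions, as does \cite{FOOO19}. A short, nonconstructive algebraic argument then passes to all moduli spaces, with no homotopy limit. We use no result about deformed Floer theory, and we make no chain-level comparison with the complexes of \cite{U}.

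\subsection{Some conventions}\label{conv}
\begin{itemize}
\item[(a)] Let $\Gamma_\omega=\omega(\pi_2(M))$. The field $\Lambda_\omega$ consists of the series $\sum_{g\in\Gamma_\omega}a_gT^g$ with $a_g\in\C$ having finitely many nonzero terms with $g\leq C$ for each $C$. The least exponent that occurs is denoted $\mathrm{val}$, and $\Lambda^0_\omega=\{\mathrm{val}\geq0\}$.
\item[(b)] We set $\iota_{X_H}\omega=-dH$. For each contractible $1$-periodic orbit $\gamma$ of $H$ we fix a smooth capping disc $v_\gamma$ and put $\cA_H(\gamma)=-\int v_\gamma^*\omega+\int_0^1H(t,\gamma(t))dt$. Then $CF(H)$ is the $\mathbb{Z}/2$-graded $\Lambda_\omega$-vector space with these orbits as a basis, and
\[ \ell\Big(\sum\lambda_\gamma\gamma\Big)=\max\big(\cA_H(\gamma)-\mathrm{val}\,\lambda_\gamma\big),\qquad CF^r(H)=\{\ell\leq r\}. \]
This is the filtered module of \cite{U}, with $T^g$ acting by recapping.
\item[(c)] Fix a smooth monotone surjection $\zeta\co[0,\frac12]\to[0,1]$ whose derivative vanishes to infinite order at the endpoints. The Hamiltonian $H\lozenge K$ equals $\zeta'(t)H(\zeta(t),\cdot)$ for $t\leq\frac12$ and $\zeta'(t-\frac12)K(\zeta(t-\frac12),\cdot)$ for $t\geq\frac12$.
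\item[(d)] The intersection number of $a\ast_\eta b$ with $c$ is $\sum_AN_A(a,b,c)T^{\omega(A)}$, where $A$ ranges over spherical classes and, in terms of Gromov--Witten invariants,
\[ N_A(a,b,c)=\sum_{k\geq0}\frac1{k!}\langle a,b,c,\eta,\ldots,\eta\rangle_{0,k+3,A}. \]
\item[(e)] The Poincar\'e dual of $\eta$ is a finite sum $\theta=\sum\lambda_i\theta_i$, with $\lambda_i\in\Lambda^0_\omega$ and each $\theta_i\in H^*(M;\R)$ of positive even degree. The exponents occurring in the $\lambda_i$ generate a monoid $G\subset[0,\infty)$ with finitely many elements below any bound. The series with exponents in $G$ form a subring $\Lambda_G\subset\Lambda^0_\omega$ which is closed under $\exp$.
\item[(f)] Chains are normalized and rational, and are multiplied by the shuffle (cross) product. Cohomology of compact metrizable spaces is sheaf cohomology with real coefficients, which for polyhedra is singular cohomology. Dimension means covering dimension.
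\end{itemize}

\section{Some topological input}\label{topsect}

\subsection{Families of cycles}

\begin{dfn}\label{famdfn}
A \emph{family of cycles} over a compact metrizable space $P$ is a map $x\mapsto z_x$ from $P$ to the closed real $2$-currents on $M$ which admits a \emph{carrier}. This is a closed set $C\subset P\times M$ such that, for each $x\in P$:
\begin{itemize}
\item[(a)] the slice $C_x\subset M$ has dimension at most $2$ and contains the support of $z_x$;
\item[(b)] if $\phi$ is a closed $2$-form defined near $C_x$, then $y\mapsto z_y(\phi)$ is constant near $x$.
\end{itemize}
\end{dfn}

Condition (b) makes sense because any neighborhood of $C_x$ contains $C_y$ for $y$ near $x$. A closed set which contains a carrier and has slices of dimension at most $2$ is again a carrier. A finite union of compact sets of dimension at most $2$ has dimension at most $2$, so any two families have a common carrier. Hence the families over $P$ form a vector space $\cZ(P)$. They pull back under continuous maps.

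Families can also be glued. Suppose that $q\co Q\to P$ is a finite-to-one surjection of compact metrizable spaces and that $z\circ q$ is a family. The image in $P\times M$ of a carrier of $z\circ q$ then satisfies (a) because the fibers of $q$ are finite, and (b) because $q$ is a closed map. In particular, compatible families over the simplices of a finite $\Delta$-complex form a family over the complex.

We recall integration along the fiber (see \cite{Br} for the sheaf theory). Let $\pi\co C\to P$ be a map of compact metrizable spaces with fibers of dimension at most $2$, and let $t\co R^2\pi_*\R\to\R$ be a map of sheaves on $P$. The stalk of $R^q\pi_*\R$ at $x$ is $H^q(\pi^{-1}(x))$, which is zero for $q>2$. So the Leray spectral sequence has an edge map, and we set
\[ \pi_!\co H^{j+2}(C)\longrightarrow H^j(P;R^2\pi_*\R)\stackrel{t}{\longrightarrow}H^j(P). \]
This map is $H^*(P)$-linear, is linear in $t$, and commutes with base change. If $(\pi'\co C'\to P,t')$ is a second such pair and $g\co C'\to C$ is a map over $P$ with $t=t'\circ g^*$, then naturality of the spectral sequence gives
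\begin{equation}\label{natural} \pi_!=\pi'_!\circ g^*. \end{equation}

Now let $C$ be a carrier of $z$, with projections $\pi$ to $P$ and $\mathrm{pr}$ to $M$. The group $H^2(C_x)$ is the direct limit of the de Rham groups of the neighborhoods of $C_x$, so $z_x$ is a linear functional on it. Condition (b) says that these functionals form a map of sheaves $t\co R^2\pi_*\R\to\R$. For $\sigma\in H^{j+2}(M)$ define
\[ \kappa_\sigma(z)=\pi_!\,\mathrm{pr}^*\sigma\in H^j(P). \]

\begin{lemma}\label{kappa}
The class $\kappa_\sigma(z)$ is independent of the carrier, natural in $P$, and additive in $z$.
\end{lemma}
\begin{proof}
By (\ref{natural}), enlarging the carrier has no effect, and any two carriers lie in a third. Naturality is base change. On a common carrier of $z$ and $z'$, the map $t$ belonging to $z+z'$ is the sum of those belonging to $z$ and $z'$.
\end{proof}

\subsection{Additive cocycles}

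Let $\cZ$ be the simplicial vector space with $\cZ_j=\cZ(\Delta^j)$. A family $z$ over $P$ induces a simplicial map $z\co\mathrm{Sing}\,P\to\cZ$. We write $C_*(\cZ)$ for the chains on the underlying simplicial set. Addition in $\cZ$, composed with the cross product, makes $C_*(\cZ)$ a differential graded ring whose unit is the vertex $0$. Its augmentation is denoted $\epsilon$.

\begin{prop}\label{additive}
For each $\sigma\in H^{j+2}(M)$ there is a normalized $j$-cocycle $\tau_\sigma\co\cZ_j\to\R$ such that $\tau_\sigma(w+w')=\tau_\sigma(w)+\tau_\sigma(w')$, and such that $z^*\tau_\sigma$ represents $\kappa_\sigma(z)$ for every family $z$ over a compact polyhedron.
\end{prop}
\begin{proof}
For $j=0$ take $\tau_\sigma(w)=w(\sigma)$, which is a cocycle by Definition \ref{famdfn}(b). Suppose that $j>0$.

Regard $\cZ$ as a $\Delta$-complex by forgetting degeneracies. Its homology is the direct limit of the homologies of its finite subcomplexes, and each of these carries a tautological family by gluing. By naturality, the classes of Lemma \ref{kappa} define a class $\kappa\in\mathrm{Hom}(H_j(\cZ;\Q),\R)=H^j(\cZ;\R)$, and $z^*\kappa=\kappa_\sigma(z)$ for every $z$. Additivity, applied to finite subcomplexes of $\cZ\times\cZ$, shows that $\kappa$ is primitive:
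\begin{equation}\label{prim} \kappa(xy)=\kappa(x)\epsilon(y)+\epsilon(x)\kappa(y)\qquad(x,y\in H_*(\cZ;\Q)). \end{equation}

Let $h\co\pi_j(\cZ)\to H_j(\cZ;\Q)$ be the Hurewicz map. The homotopy groups of a simplicial vector space are the homology groups of its normalized complex. Thus $\pi_j(\cZ)$ is a subspace of the quotient of $\cZ_j$ by the span of the degenerate simplices and of the elements $\sum(-1)^id_iw$, $w\in\cZ_{j+1}$. Extend $\kappa\circ h$ to a $\Q$-linear functional on this quotient, and let $\tau_\sigma$ be its pullback to $\cZ_j$.

By construction $\tau_\sigma$ is an additive normalized cocycle which agrees with $\kappa$ on the image of $h$. Being additive, it too satisfies (\ref{prim}). The rational homology ring of a simplicial abelian group is generated by $H_0$ and the Hurewicz images \cite[Appendix]{MM}. Hence $[\tau_\sigma]=\kappa$.
\end{proof}

With $\theta=\sum\lambda_i\theta_i$ as in Section \ref{conv}(e), put $\kappa_\theta=\sum\lambda_i\kappa_{\theta_i}$ and $\tau=\sum\lambda_i\tau_{\theta_i}$. Write $\tau=\tau_0+\tau_+$, where $\tau_0$ is the part of degree zero. Using the cup product of cochains, define
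\[ \chi=e^{\tau}=e^{\tau_0}\cup\sum_{k\geq0}\frac{\tau_+^k}{k!}\co C_*(\cZ)\to\Lambda_G. \]
The sum is finite on any given chain. Note that $\tau_0$, being a $0$-cocycle, commutes with every cochain.

\begin{cor}\label{character}
The map $\chi$ is a unital ring homomorphism which vanishes on boundaries and on chains of odd degree. For each family $z$ over a compact polyhedron, $z^*\chi$ represents $e^{\kappa_\theta(z)}$.
\end{cor}
\begin{proof}
Since $\tau$ is an even cocycle with $\tau_0(0)=0$, only multiplicativity needs proof. The pullback of $\tau$ under addition $\cZ\times\cZ\to\cZ$ is $p_1^*\tau+p_2^*\tau$, where $p_1,p_2$ are the projections. The cross product $C_*(\cZ)\otimes C_*(\cZ)\to C_*(\cZ\times\cZ)$ is a map of coalgebras for the Alexander--Whitney diagonals \cite[Section 17]{EM}. Its dual therefore preserves cup products, and it takes $p_1^*\tau$ and $p_2^*\tau$ to $\tau\otimes\epsilon$ and $\epsilon\otimes\tau$. These commute because $\tau$ is even. So
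\[ \chi(xy)=e^{\tau\otimes\epsilon+\epsilon\otimes\tau}(x\otimes y)=\chi(x)\chi(y).\qedhere \]
\end{proof}

\section{Hamiltonian Floer theory and its deformations}\label{hamsect}

\subsection{The undeformed moduli spaces}

Fix a compatible almost complex structure $J$ and a Morse--Smale pair which is standard near its critical points, and let $CM$ be the Morse complex over $\Lambda_\omega$. We use the usual configurations of \cite{PSS}, compactified by breaking and bubbling. Their equations are fixed once and for all, for every $H$ and every pair $(H,K)$. Each type is named after the operator it defines:
\begin{itemize}
\item[$d,\partial$:] gradient lines and Floer cylinders, modulo translation;
\item[$\Phi,\Psi$:] spiked planes, giving maps $CM\to CF(H)$ and $CF(H)\to CM$;
\item[$\mu$:] pairs of pants;
\item[$\nu$:] $J$-holomorphic spheres with two incoming gradient half-lines and one outgoing half-line;
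\item[$E$:] parametrized $J$-holomorphic spheres with an incoming half-line at $0$ and an outgoing one at $\infty$;
\item[$E'$:] Floer cylinders, not divided by translation.
\end{itemize}
We also use the standard one-parameter families which give the three homotopies in the following list of relations:
\begin{equation}\label{relations}
\begin{gathered}
d^2=0,\qquad\partial^2=0,\qquad\Phi,\Psi,\mu,\nu,E,E'\text{ are chain maps},\\
\Psi\Phi\simeq E,\qquad\Phi\Psi\simeq E',\qquad\mu(\Phi\otimes\Phi)\simeq\Phi\nu.
\end{gathered}
\end{equation}
If a homotopy has several stages, then each stage and each intermediate end counts as a type of its own.

On the pair of pants $\Sigma$ we use a flat Hamiltonian connection, as in \cite[Section 4.1]{Sc}. To obtain one, cut $\Sigma$ along an arc which separates the inputs and runs along $t=0$ and $t=\frac12$ in the output end. Choose $\rho_0\co\Sigma\to\R/\mathbb{Z}$ equal to $t$ on the first input end, to $\zeta(t)$ on the first half of the output end, and to $0$ on the other side of the cut. Choose $\rho_1$ similarly for the second input. The connection $H(\rho_0,\cdot)d\rho_0+K(\rho_1,\cdot)d\rho_1$ has the required ends, and it is flat because $d\rho_0\wedge d\rho_1=0$.

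To a configuration $u$ we attach the cycle
\begin{equation}\label{cycle} z_u=\sum_{\gamma\text{ an input orbit}}v_\gamma+[u]-\sum_{\gamma\text{ an output orbit}}v_\gamma, \end{equation}
where $[u]$ is the current of integration over the two-dimensional components of $u$. Gradient lines contribute nothing. A \emph{label} $\alpha$ consists of a type with its Hamiltonians, input and output generators, and a spherical class $A_\alpha\in H_2(M;\mathbb{Z})$. We require that the space $\cM_\alpha$ of such configurations whose capped class is $A_\alpha$ be nonempty, and we write $d_\alpha$ for its virtual dimension. By Gromov compactness, for a given type and given Hamiltonians only finitely many labels have $\omega(A_\alpha)$ below any bound. For the types $\partial$, $E'$ and $\mu$, with inputs $x_i$ and output $y$, the energy of a solution is
\begin{equation}\label{energy} \sum\cA(x_i)-\cA(y)+\omega(A_\alpha)\geq0. \end{equation}

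Each $\cM_\alpha$ has finitely many codimension-one faces, and each face is a product $\cM_{\beta_1}\times\cdots\times\cM_{\beta_l}$ with $\sum A_{\beta_i}=A_\alpha$. Here $l=2$ for a breaking, and $l\leq3$ for an end of a homotopy. Call a set of labels \emph{closed} if together with $\alpha$ it contains all these $\beta_i$. Any finite set of labels lies in a finite closed set.

Here is the input from the undeformed theory.

\begin{theorem}\label{input}
Let $S$ be a finite closed set of labels. The spaces $\cM_\alpha$, $\alpha\in S$, can be perturbed to compact polyhedra $Y_\alpha$ of dimension at most $d_\alpha$, with virtual classes $[Y_\alpha]\in H_{d_\alpha}(Y_\alpha,\partial Y_\alpha;\Q)$, having the following properties.
\begin{itemize}
\item[(i)] $Y_\alpha$ parametrizes configurations with label $\alpha$ that solve a perturbed equation, continuously for the Gromov topology. They are smooth on each component and converge exponentially at the ends.
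\item[(ii)] $\partial Y_\alpha$ is the union of the corresponding faces $Y_{\beta_1}\times\cdots\times Y_{\beta_l}$, which meet only in corners. On each face the boundary of $[Y_\alpha]$ is $\pm[Y_{\beta_1}]\times\cdots\times[Y_{\beta_l}]$, and each codimension-two corner occurs twice with opposite signs. The signs depend only on the type of the face and the parities of the generators, and are the signs that give (\ref{relations}) when $d_\alpha=1$.
\item[(iii)] The regular spaces of type $d$, and those of types $E$ and $E'$ with zero energy (constant spheres and trivial cylinders), are not perturbed.
\item[(iv)] The spaces $Y_{pqr,A}$ of type $\nu$ are the transverse fiber products over $M^3$ of a perturbation $Y_A$ of $\overline{\cM}_{0,3}(A)$ with the compactified cells $W^u(p)\times W^u(q)\times W^s(r)$.
\item[(v)] Gromov--Witten invariants are computed by perturbations $Y_{A,k}$ of $\overline{\cM}_{0,k+3}(A)$ for which $Y_{A,0}=Y_A$, the forgetful map $\pi\co Y_{A,k+1}\to Y_{A,k}$ is the universal curve, and $\langle\xi,[Y_{A,k+1}]\rangle=\langle\pi_!\xi,[Y_{A,k}]\rangle$. Here $\pi_!$ is defined by integration over the curves.
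\end{itemize}
\end{theorem}

This collects standard material, which we do not reprove. The Kuranishi structures with corners and their orientations are constructed in \cite[Section 19]{FO} for cylinders, and in \cite{FOOO19} for planes, pants and homotopies; only the versions with no bulk insertions are needed. Gradient half-lines are attached by fiber product. See also \cite{Lu} and \cite{OZ} for the Morse-theoretic homotopies, and \cite{BX} for a treatment of the moduli spaces by global charts. The $Y_\alpha$ are the zero sets of transverse multisections, chosen by induction over faces and triangulated as in \cite[Section 6]{FO} and \cite[Appendix A1]{FOOO09}. Item (v) is the usual compatibility of virtual classes with forgetting a point, which underlies the fundamental class and divisor axioms (\cite[Section 23]{FO}; compare \cite{Hi}).

\subsection{Deformed counts}

Fix $S$ and the $Y_\alpha$ as in Theorem \ref{input}. The next lemma is the construction of a representing chain system from \cite{BC}.

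\begin{lemma}\label{chains}
There are singular chains $m_\alpha$ in $Y_\alpha$, representing $[Y_\alpha]$, such that
\begin{equation}\label{bdry} \partial m_\alpha=\sum_{\text{faces}}\pm\,m_{\beta_1}\times\cdots\times m_{\beta_l}. \end{equation}
\end{lemma}
\begin{proof}
We use induction on $d_\alpha$. The right side is a cycle in $\partial Y_\alpha$ because the corners cancel. On each face, relative to the boundary of that face, it agrees with $\partial[Y_\alpha]$. The corners have dimension at most $d_\alpha-2$, so this determines its class in $H_{d_\alpha-1}(\partial Y_\alpha)$. Any representative of $[Y_\alpha]$ can therefore be corrected by a chain in $\partial Y_\alpha$ so as to have this boundary.
\end{proof}

\begin{lemma}\label{floerfamily}
Formula (\ref{cycle}) defines a family of cycles $z$ over each $Y_\alpha$, and over each $Y_{A,k}$. On a face, $z$ is the sum of the families pulled back from the factors.
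\end{lemma}
\begin{proof}
Let $C_u$ be the union of the caps in (\ref{cycle}) and the closures of the images of the two-dimensional components of $u$. It is compact, and is a countable union of smooth images of compact surfaces and circles, so it has dimension at most $2$. If $u'$ is near $u$, there is a degree one collapsing map $c$ between their compactified domains such that $u'$ is uniformly close to $u\circ c$. It follows that the sets $C_u$ are the slices of a closed set. It also follows that, for any neighborhood $W$ of $C_u$, the capped surfaces of $u'$ and $u$ are homologous in $W$ once $u'$ is near enough to $u$. This is Definition \ref{famdfn}(b). On a face, the cap of an orbit at which breaking occurs enters the sum twice with opposite signs.
\end{proof}

The deformed count of $\cM_\alpha$ is now defined to be
\begin{equation}\label{count} n_\alpha=\chi(z_*m_\alpha)\in\Lambda_G. \end{equation}
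We put $n_{pqr,A}=0$ when the corresponding space of type $\nu$ is empty. Choose rational Morse cycles, and rational Morse cocycles, which represent bases of homology and cohomology. A cocycle is regarded as a homology class by means of its stable manifolds.

\begin{prop}\label{eqns}
The counts $n_\alpha$, $\alpha\in S$, satisfy the following equations.
\begin{itemize}
\item[(N1)] $n_\alpha=0$ if $d_\alpha$ is odd, and $\sum_{\text{faces of }\alpha}\pm\,n_{\beta_1}\cdots n_{\beta_l}=0$ for every $\alpha$.
\item[(N2)] For the labels in Theorem \ref{input}(iii), $n_\alpha$ is the signed number of points of $\cM_\alpha$ if $d_\alpha=0$, and is zero otherwise.
\item[(N3)] If $S$ contains all labels of type $\nu$ and class $A$, then for basis cycles $a=\sum a_pp$, $b=\sum b_qq$ and basis cocycles $c=\sum c_rr^*$ we have
\[ \sum_{p,q,r}a_pb_qc_r\,n_{pqr,A}=N_A(a,b,c). \]
\end{itemize}
\end{prop}
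\begin{proof}
By Lemma \ref{floerfamily}, the map $z_*$ carries the cross products in (\ref{bdry}) to products in $C_*(\cZ)$. Applying $\chi$ and Corollary \ref{character} gives (N1). On the spaces in (N2) the family $z$ is identically zero. So $z_*m_\alpha$ is $\epsilon(m_\alpha)$ times the unit, since the chains are normalized. This gives (N2).

For (N3), let $m$ be the image of $\sum a_pb_qc_r\,m_{pqr,A}$ in $Y_A$. In the boundary of $m$, the faces with a Morse factor of positive dimension give degenerate chains. The remaining faces cancel because $a,b,c$ are closed. Thus $m$ is a cycle, and by Theorem \ref{input}(iv) it is the transverse intersection of $Y_A$ with $a\times b\times c$. It therefore represents the cap product of $[Y_A]$ with the pullback $\xi$ of the Poincar\'e dual of $a\times b\times c$. The family over $Y_{pqr,A}$ is pulled back from $Y_A$, so by Corollary \ref{character} the left side of (N3) equals
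\[ \chi(z_*m)=\langle\xi\cup e^{\kappa_\theta(z)},[Y_A]\rangle. \]

Now consider the universal curve $\pi\co Y_{A,k+1}\to Y_{A,k}$, and let $ev$ be evaluation at the last marked point. The map $(\pi,ev)$ sends $Y_{A,k+1}$ into the carrier of $z$, compatibly with integration over the fibers. So (\ref{natural}) gives $\pi_!ev^*\theta=\kappa_\theta(z)$. By Theorem \ref{input}(v), for any class $\xi'$ on $Y_{A,k}$ we have
\[ \langle\pi^*\xi'\cup ev^*\theta,[Y_{A,k+1}]\rangle=\langle\xi'\cup\kappa_\theta(z),[Y_{A,k}]\rangle. \]
Forgetting a point contracts only constant components. Hence $z$ and the other evaluation maps on $Y_{A,k+1}$ are pulled back from $Y_{A,k}$. Removing the marked points one at a time, we find
\[ \langle a,b,c,\eta,\ldots,\eta\rangle_{0,k+3,A}=\langle\xi\cup\kappa_\theta(z)^k,[Y_A]\rangle. \]
Dividing by $k!$ and summing over $k$ proves (N3).
\end{proof}

If the chains $m_\alpha$ are available for all labels simultaneously, then (\ref{count}) is the final definition. To avoid assuming this, we use a standard form of the Nullstellensatz in infinitely many variables (compare \cite{La}).

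\begin{lemma}\label{all}
There are elements $n_\alpha\in\Lambda_G$, indexed by all labels, which satisfy (N1), (N2) and (N3).
\end{lemma}
\begin{proof}
Write $n_\alpha=\sum_{g\in G}n_{\alpha,g}T^g$. Each element of $G$ is a sum of two elements of $G$ in only finitely many ways, so (N1)--(N3) amount to polynomial equations in the unknowns $n_{\alpha,g}$. Their coefficients lie in the countable field $F\subset\C$ generated by the coefficients of the series $N_A(a,b,c)$. There are at most $2^{\aleph_0}$ unknowns, since this is the number of smooth Hamiltonians.

By Proposition \ref{eqns}, every finite set of these equations has a complex solution. So the equations generate a proper ideal in the polynomial ring over $F$, and this ideal lies in a maximal ideal. The residue field has cardinality at most $2^{\aleph_0}$. Since $\C$ is algebraically closed and has transcendence degree $2^{\aleph_0}$ over $F$, the residue field embeds in $\C$ over $F$. The images of the unknowns are the required solution.
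\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofsect}

Take the $n_\alpha$ of Lemma \ref{all}. For each type, define an operator by sending the tensor product of the input generators to
\[ \sum_\alpha n_\alpha T^{\omega(A_\alpha)}y_\alpha, \]
where $\alpha$ ranges over the labels of that type with those inputs and $y_\alpha$ is the output. The sum converges by Gromov compactness, since $n_\alpha\in\Lambda^0_\omega$. Let $\partial^{\eta,H}$ be the operator of type $\partial$.

Only even-dimensional labels contribute, so the operators have their usual parities, and the signs in (N1) are those of the undeformed theory. Multiplying (N1) by $T^{\omega(A_\alpha)}$ and summing over $\alpha$ therefore gives all of the relations (\ref{relations}). In particular $(\partial^{\eta,H})^2=0$ and $\mu$ is a chain map. By (\ref{energy}) and the inequality $\mathrm{val}\,n_\alpha\geq0$, we have
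\[ \ell(\partial^{\eta,H}x)\leq\ell(x),\qquad\ell(\mu(x\otimes y))\leq\ell(x)+\ell(y). \]
These are the assertions about the filtrations.

By (N2), the operator $d$ is the ordinary Morse differential, so $CM$ has homology $H_*(M;\Lambda_\omega)$. Also by (N2), the labels of zero energy contribute the identity to $E$ and to $E'$. The other labels have energy at least some $\delta>0$, by Gromov compactness. Thus $E$ and $E'$ each have the form $1+R$, where $R$ lowers $\ell$ by at least $\delta$ (on $CM$ we give the critical points action zero). Both are therefore invertible, with inverse $\sum_k(-R)^k$. The homotopy $\Psi\Phi\simeq E$ now shows that $\Phi$ is injective on homology, and $\Phi\Psi\simeq E'$ shows that it is surjective. This proves (i).

Finally, (N3) says that $\nu$ induces $\ast_\eta$ on $H_*(M;\Lambda_\omega)$. The homotopy $\mu(\Phi\otimes\Phi)\simeq\Phi\nu$ is then the identity asserted in (ii). \qed

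\begin{remark}
If $\eta\in H_{2n-2}(M;\Lambda^0_\omega)$, then $\tau=\tau_0$, and (\ref{count}) is the usual count of a zero-dimensional space multiplied by $\exp\theta(A_\alpha)$. After each generator $\gamma$ is rescaled by $\exp\int v_\gamma^*\theta$, this is the codimension-two recipe recalled in the introduction. The lower-dimensional components of $\eta$ enter through the chains $m_\alpha$ of positive even dimension.
\end{remark}

\end{document}
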